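\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,mathrsfs,theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}

\newenvironment{proof}{\noindent{\bf Proof}\ }{\nobreak\hfill$\square$\bigskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\unlhd}{\trianglelefteqslant}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\scrJ}{\mathscr{J}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Inn}{\mathrm{Inn}}
\newcommand{\Hd}{\mathrm{Hd}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Ttilde}{\tilde{T}}

\title{A Short Proof of the Quasi-Heredity of Twisted Split Category Algebras\footnote{{\bf MR Subject Classification:} 16G10, 20M17, 19A22. {\bf Keywords:} twisted category algebra, regular monoid, quasi-hereditary algebra, standard module, biset functor.}}
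\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Let $A=k_\alpha\catC$ be a twisted algebra of a finite split category $\catC$, over a field $k$ in which the orders of the maximal subgroups of $\catC$ are invertible. Boltje and Danz proved that $A$ is quasi-hereditary, with explicit standard modules, for a partial order $\unlhd$ that is coarser than the one given by the $\scrJ$-classes. We give a short, self-contained proof. A two-line computation with the identity $sts=s$ expresses each layer of the natural ideal chain of $A$ as a tensor product of bimodules. The simple modules, the standard filtrations of the projective modules and the order $\unlhd$ are all read off from this expression. We also shorten the application of the theorem to biset functors.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

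\section{Introduction}\label{sec intro}

Let $k$ be a field, and let $\catC$ be a finite category in which every morphism $s$ satisfies $s\circ t\circ s=s$ for some morphism $t$. Such a category is called {\it split}; if it has a single object, it is a regular monoid. Linearizing composition and rescaling it by a $2$-cocycle $\alpha$ produces the {\it twisted category algebra} $A=k_\alpha\catC$. Brauer, Temperley--Lieb and partition algebras with non-zero parameter are of this form \cite{Wil}, and so is an algebra that governs biset functors \cite{BDII}. In this introduction we assume that the orders of the maximal subgroups of $\catC$ are invertible in $k$.

\medskip
Putcha \cite{Putcha} showed that the complex algebra of a finite regular monoid is quasi-hereditary. This was extended to $A$ by Boltje and Danz \cite{BDIII}, who also identified the standard modules, and by Linckelmann and Stolorz \cite{LS2}, who allow a wider class of categories. May \cite{May} has given an approach to monoid algebras through cell structures. The partial order $\leq$ used in \cite{BDIII} sees only the $\scrJ$-class attached to a simple module. The main theorem of \cite{BD}, Theorem~4.3 there, replaces it by a coarser order $\unlhd$ that also sees the representations of the maximal subgroups.

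\medskip
The proof of that theorem has several stages. It starts from the classification of the simple $A$-modules and of the $\scrJ$-classes annihilating them \cite{LS}, which builds on \cite{GMS} and on Green's condensation theory. Next, each $\scrJ$-class is partitioned by means of principal left ideals, and the parts are compared through equivalences of idempotents. This decomposes the layers of an ideal chain $J_0\subset\cdots\subset J_n=A$ as left modules \cite[Lemma~4.4]{BDIII}; in \cite[Section~3]{MS} the corresponding step for monoids is done with Green's Lemma. The Krull--Schmidt theorem carries the decomposition over to projective modules, which gives the result for $\leq$. Finally, a second pass through the argument in \cite{BD} improves $\leq$ to $\unlhd$. This last stage can now be phrased in terms of the essential order of a quasi-hereditary algebra \cite{Cou,FKR}, but that presupposes all the earlier ones.

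\medskip
In this paper we prove the theorem directly, using only textbook facts on finite-dimensional algebras. We do not partition the $\scrJ$-classes. Instead we show in Proposition~\ref{prop layer} that, for a suitable idempotent $e$, multiplication
$$Ae\otimes_{eAe}e(A/J_{j-1})\longrightarrow J_j/J_{j-1}$$
is bijective, by applying the splitting identity twice and moving factors across the tensor sign. Since this is an isomorphism of {\it bimodules}, it can be multiplied on the right by a primitive idempotent. The result is a standard filtration of a projective module, and the condition for a given factor to occur in it leads straight to the definition of $\unlhd$. Thus the left ideal structure of the $\scrJ$-classes, the equivalence of idempotents and the Krull--Schmidt argument are not needed. The classification of the simple modules and the theorem for $\leq$ come out as consequences.

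\medskip
Some of the ingredients are old. Bijectivity of a multiplication map as a test for heredity ideals is due to Dlab and Ringel \cite[Statement~7]{DR}. In view of that result, the statement of Proposition~\ref{prop layer} is implicit in \cite{BDIII}; our point is that it has an immediate proof and can be put first. Tensor calculations of this kind are familiar from the Morita theory of semigroups, see for instance \cite{Law}, and the first half of ours is related to a step in the proof of \cite[Lemma~4.4]{BDIII}. Filtering a projective module by the ideals $J_j$, and detecting factors with block idempotents, are ideas that we keep from \cite{BDIII,BD}.

\medskip
Section~\ref{sec qh} fixes the terminology, Section~\ref{sec twisted cat} contains the tensor computation, and the theorem is proved in Section~\ref{sec main}. In Section~\ref{sec bisets} we treat the application to biset functors, where an averaging argument replaces the character computation of \cite[Lemma~7.6]{BD}.

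%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Quasi-Hereditary Algebras}\label{sec qh}

Algebras and modules are finite-dimensional over an arbitrary field $k$, and modules are left modules. We write $\Hd(M)=M/\Rad(M)$. The following facts about an algebra $A$ will be used freely. Multiplication by an idempotent is exact, and every idempotent is a sum of orthogonal primitive ones. An idempotent $q$ is primitive if and only if $qAq$ is local. In that case $D=\Hd(Aq)$ is simple, $Aq$ is its projective cover, and $qD\neq 0$.

\begin{definition}[\protect{\cite{CPS}, as formulated in \cite[Definition~2.1]{BD}}]\label{defi qh}
Let the simple $A$-modules $D_\lambda$ be indexed, up to isomorphism, by a poset $(\Lambda,\leq)$, and denote their projective covers by $P_\lambda$. The {\it standard module} with label $\lambda$ is the largest quotient of $P_\lambda$ whose radical has only composition factors $D_\mu$ with $\mu<\lambda$. One calls $A$ {\it quasi-hereditary} with respect to $(\Lambda,\leq)$ if each $P_\lambda$ has a filtration by standard modules in which the top factor has label $\lambda$ and all other factors have labels greater than $\lambda$.
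\end{definition}

Standard modules are recognized in the usual way, cf.\ \cite[Remark~4.3]{BDIII}.

\begin{lemma}\label{lemma recognize}
{\rm (a)}\, Every simple quotient of a filtered module is a quotient of one of the factors of the filtration.

\smallskip
{\rm (b)}\, In the situation of Definition~\ref{defi qh}, let $M_\lambda=P_\lambda/U_\lambda$ $(\lambda\in\Lambda)$ be non-zero quotients. Assume that, for each $\lambda$, the module $\Rad(M_\lambda)$ has only composition factors $D_\mu$ with $\mu<\lambda$, and that $U_\lambda$ is filtered by modules $M_\mu$ with $\lambda<\mu$. Then the $M_\lambda$ are the standard modules, and $A$ is quasi-hereditary with respect to $(\Lambda,\leq)$.
\end{lemma}

\begin{proof}
For (a), restrict the epimorphism to the smallest term of the filtration on which it is non-zero.

For (b), suppose that $\Rad(P_\lambda/V)$ has only composition factors $D_\mu$ with $\mu<\lambda$. The image of $U_\lambda$ in $P_\lambda/V$ lies in this radical. If it were non-zero then, by (a), it would have a quotient $D_\mu$ with $\lambda<\mu$. Hence $U_\lambda\subseteq V$. So $M_\lambda$ is standard, and the required filtrations exist by assumption.
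\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Twisted Category Algebras}\label{sec twisted cat}

\begin{notation}\label{nota cat}
(a)\, Let $\catC$ be a split category with finite morphism set $S$. Let $\alpha$ be a $2$-cocycle of $\catC$ with values in $k^\times$, so that $\alpha(u\circ t,s)\alpha(u,t)=\alpha(u,t\circ s)\alpha(t,s)$ for composable $u,t,s$. The associative unital algebra $A:=k_\alpha\catC$ has basis $S$, and its product is $ts=\alpha(t,s)\,t\circ s$ if $t\circ s$ exists and $ts=0$ otherwise. Juxtaposition always means the product in $A$.

A {\it monomial} is a scalar multiple, possibly zero, of an element of $S$. Products of monomials are monomials. Since $\catC$ is split and scalars can be absorbed,
\begin{equation}\label{eqn split}
\text{for every monomial $a$ there is some $x\in A$ with $axa=a$.}
\end{equation}

(b)\, For $s,t\in S$ write $s\leq_\scrJ t$ if $s\in S\circ t\circ S$. The equivalence classes of this preorder are the {\it $\scrJ$-classes}, and they are partially ordered by $\leq_\scrJ$. Number them $S_1,\ldots,S_n$ in such a way that $S_i<_\scrJ S_j$ implies $i<j$. Then the span $J_j$ of $S_1\cup\cdots\cup S_j$ is an ideal of $A$. We put $J_0:=0$ and
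$$A_j:=A/J_{j-1}\qquad (j=1,\ldots,n)\,.$$

(c)\, If $s\circ t\circ s=s$ then $s\circ t$ is an idempotent morphism in the $\scrJ$-class of $s$. Choose any idempotent morphism $e_j\in S_j$, for each $j$. Then $e_j':=\alpha(e_j,e_j)^{-1}e_j$ is an idempotent of $A$, and the finite monoid $e_j\circ S\circ e_j$ is a basis of $e_j'Ae_j'$. The unit group $\Gamma_{e_j}$ of this monoid is called a {\it maximal subgroup} of $\catC$. It spans a twisted group algebra $B_j:=k_\alpha\Gamma_{e_j}$ with identity $e_j'$. Writing $N_j$ for the span of the non-units, we have $e_j'Ae_j'=B_j\oplus N_j$.
\end{notation}

All that we need to know about the structure of a $\scrJ$-class is the following classical observation; cf.\ \cite[Fact~3]{GMS} and \cite[Lemma~2.6]{LS}.

\begin{lemma}\label{lemma corner}
One has $N_j=e_j'Ae_j'\cap J_{j-1}$. Thus $N_j$ is an ideal of $e_j'Ae_j'$, and the canonical map $B_j\to e_j'A_je_j'$ is an isomorphism of algebras.
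\end{lemma}

\begin{proof}
Let $s\in e_j\circ S\circ e_j$. Since $s\in J_j$, we have to show that $s\in S_j$ if and only if $s$ is a unit. If $s$ is a unit then $e_j\leq_\scrJ s$, so $s\in S_j$. If $s\in S_j$ then $e_j=u\circ s\circ v$, and composing $u$ and $v$ with $e_j$ on both sides we may take them in $e_j\circ S\circ e_j$. In a finite monoid one-sided inverses are two-sided. So $u$ and $v$ are units, and hence so is $s$.
\end{proof}

\begin{nothing}\label{noth Delta}
{\bf The modules $\Delta_\lambda$.}\, We identify $B_j$ with $e_j'A_je_j'$. Let $T_\lambda$ $(\lambda\in\Lambda_j)$ represent the isomorphism classes of simple $B_j$-modules, and let $\Lambda$ be the disjoint union of $\Lambda_1,\ldots,\Lambda_n$. (In \cite{BD} the elements of $\Lambda_j$ are written as pairs $(j,r)$.) For $\lambda\in\Lambda_j$, let $\Ttilde_\lambda$ be $T_\lambda$ regarded as an $e_j'Ae_j'$-module on which $N_j$ acts as zero, and put
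$$\Delta_\lambda:=Ae_j'\otimes_{e_j'Ae_j'}\Ttilde_\lambda\qquad\text{and}\qquad D_\lambda:=\Hd(\Delta_\lambda)\,.$$
\end{nothing}

The next proposition is the key to the proof.

\begin{proposition}\label{prop layer}
For $j=1,\ldots,n$, multiplication is an isomorphism of $(A,A)$-bimodules
$$Ae_j'\otimes_{e_j'Ae_j'}e_j'A_j\longrightarrow J_j/J_{j-1}\,.$$
\end{proposition}

\begin{proof}
Write $e:=e_j'$, and denote images in $A_j$ by a bar. For each $s\in S_j$, use $s\leq_\scrJ e_j$ and (\ref{eqn split}) to fix $u_s\in Ae$, $v_s\in eA$ and $t_s\in A$ with $s=u_sv_s$ and $s=st_ss$. Multiplication sends
$$w_s:=st_su_s\otimes\overline{v_s}$$
to $\overline{s}$, and these images form a basis of $J_j/J_{j-1}$. It therefore suffices to show that the $w_s$ span the tensor product.

The tensor product is spanned by the elements $a\otimes\overline{b}$ with monomials $a\in Ae$ and $b\in eA$. Given these, put $s:=ab$, a monomial in $J_j$, and choose $x$ with $axa=a$. Replacing $x$ by $ex$, we may assume that $x\in eA$. Then $xa\in eAe$, so
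$$a\otimes\overline{b}=a(xa)\otimes\overline{b}=a\otimes\overline{xs}\,.$$
This is zero if $s\in J_{j-1}$. Otherwise we rescale $b$ so that $s\in S_j$. Since $s=st_su_sv_s$, $xst_su_s\in eAe$ and $axs=s$, we get
$$a\otimes\overline{xs}=a\otimes(xst_su_s)\overline{v_s}=axst_su_s\otimes\overline{v_s}=w_s\,,$$
as required.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Main Theorem}\label{sec main}

We keep the notation of Section~\ref{sec twisted cat} and assume from now on that $B_1,\ldots,B_n$ are semisimple. This holds whenever each $|\Gamma_{e_j}|$ is invertible in $k$, by Maschke's theorem. (Its usual proof applies, since the values of $\alpha$ cancel when one conjugates a projection by the basis elements of $B_j$.) For $\lambda\in\Lambda_j$, let $f_\lambda$ be the block idempotent of $B_j$ that belongs to $T_\lambda$. Note that $f_\lambda\in J_j\smallsetminus J_{j-1}$.

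\begin{definition}[\protect{Boltje--Danz \cite[Definition~4.1]{BD}}]\label{defi order}
For $\lambda\in\Lambda_i$ and $\mu\in\Lambda_j$, write $\lambda\sqsubset\mu$ if $S_j<_\scrJ S_i$ and at least one of $f_\lambda J_jf_\mu$ and $f_\mu J_jf_\lambda$ is not contained in $J_{j-1}$. Write $\lambda\sqsubseteq\mu$ if $\lambda\sqsubset\mu$ or $\lambda=\mu$, and let $\unlhd$ be the transitive closure of $\sqsubseteq$. Since $\lambda\sqsubset\mu$ forces $j<i$, the relation $\unlhd$ is a partial order.
\end{definition}

The condition on the $\scrJ$-classes can be absorbed into the other one; cf.\ also \cite[Proposition~5.1(vi)]{BD}.

\begin{lemma}\label{lemma order}
Let $\lambda\in\Lambda_i$ and $\mu\in\Lambda_j$. Then $\lambda\sqsubseteq\mu$ if and only if $f_\lambda A_jf_\mu\neq0$ or $f_\mu A_jf_\lambda\neq0$.
\end{lemma}

\begin{proof}
The condition is clearly necessary. Conversely, suppose that $f_\lambda Af_\mu=f_\lambda J_jf_\mu$ or $f_\mu Af_\lambda=f_\mu J_jf_\lambda$ is not contained in $J_{j-1}$. Both spaces lie in $J_j$ and in the span of $S\circ e_i\circ S$. Hence $S\circ e_i\circ S$ meets $S_j$, that is, $S_j\leq_\scrJ S_i$. If $i\neq j$, this gives $\lambda\sqsubset\mu$. If $i=j$ then $f_\lambda$ and $f_\mu$ are both block idempotents of $B_j=e_j'A_je_j'$, and the condition forces $\lambda=\mu$.
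\end{proof}

\begin{theorem}[\protect{cf.\ \cite[Theorem~4.3]{BD}}]\label{thm main}
Assume that $|\Gamma_{e_j}|$ is invertible in $k$ for all $j$ or, more generally, that all $B_j$ are semisimple. Then the $D_\lambda$ $(\lambda\in\Lambda)$ represent the isomorphism classes of simple $A$-modules without repetition, and $A=k_\alpha\catC$ is quasi-hereditary with respect to $(\Lambda,\unlhd)$, with standard modules $\Delta_\lambda$.
\end{theorem}

\begin{proof}
Let $q\in A$ be any idempotent. Multiplying the isomorphism of Proposition~\ref{prop layer} by $q$ on the right gives
\begin{equation}\label{eqn layer}
J_jq/J_{j-1}q\cong Ae_j'\otimes_{e_j'Ae_j'}e_j'A_jq\,.
\end{equation}
The module $e_j'A_jq$ is annihilated by $N_j$, and $B_j$ is semisimple. So $e_j'A_jq$ is a direct sum of modules $\Ttilde_\mu$ with $\mu\in\Lambda_j$, and $\Ttilde_\mu$ occurs precisely when $f_\mu A_jq\neq0$. Therefore
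\begin{equation}\label{eqn sum}
J_jq/J_{j-1}q\ \text{ is a direct sum of modules $\Delta_\mu$ with $\mu\in\Lambda_j$ and $f_\mu A_jq\neq0$.}
\end{equation}

{\it Projective modules.} Let $\lambda\in\Lambda_i$. In a decomposition of $f_\lambda$ into orthogonal primitive idempotents of $A$, choose a summand $q\notin J_{i-1}$, and put $P_\lambda:=Aq=J_iq$ and $U_\lambda:=J_{i-1}q$. The image $\bar q$ of $q=f_\lambda qf_\lambda$ in $A_i$ lies in the block $f_\lambda B_i$. It is primitive, because a non-zero quotient of the local ring $qAq$ is local. Thus $e_i'A_iq=B_i\bar q\cong\Ttilde_\lambda$, and (\ref{eqn layer}) with $j=i$ reads
\begin{equation}\label{eqn top}
P_\lambda/U_\lambda\cong A_iq\cong\Delta_\lambda\,.
\end{equation}
This is a non-zero quotient of $Aq$. So $D_\lambda$ is simple with projective cover $P_\lambda$, and
\begin{equation}\label{eqn detect}
f_\lambda D_\lambda\supseteq qD_\lambda\neq0\,.
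\end{equation}
For $j<i$, every $\mu$ occurring in (\ref{eqn sum}) satisfies $f_\mu A_jf_\lambda\neq0$, since $q=f_\lambda q$. By Lemma~\ref{lemma order}, $U_\lambda$ is therefore filtered by modules $\Delta_\mu$ with $\lambda\sqsubset\mu$.

\smallskip
{\it Composition factors.} If $D_\mu$ is a composition factor of $\Delta_\lambda\cong A_iq$ then $f_\mu A_iq\neq0$, by (\ref{eqn detect}) for $\mu$. Hence $f_\mu A_if_\lambda\neq0$, and Lemma~\ref{lemma order} gives $\mu\sqsubseteq\lambda$. Moreover, the simple $e_i'Ae_i'$-module $e_i'\Delta_\lambda\cong\Ttilde_\lambda$ maps onto $e_i'D_\lambda\neq0$. So $e_i'\Rad(\Delta_\lambda)=0$, and $D_\lambda$ does not occur in $\Rad(\Delta_\lambda)$.

\smallskip
{\it Simple modules.} If $D_\lambda\cong D_\mu$ then $\mu\sqsubseteq\lambda\sqsubseteq\mu$ by the previous paragraph, so $\lambda=\mu$. By (\ref{eqn sum}) with $q=1$, the module $A$ is filtered by modules $\Delta_\mu$. Every simple module is a quotient of $A$, and hence is isomorphic to some $D_\mu$, by Lemma~\ref{lemma recognize}(a).

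\smallskip
We have now verified the hypotheses of Lemma~\ref{lemma recognize}(b) for $(\Lambda,\unlhd)$, and the theorem follows.
\end{proof}

\begin{remark}\label{rem consequences}
The hypotheses of Lemma~\ref{lemma recognize}(b) persist when the order is refined. Taking the order in which $\lambda\in\Lambda_i$ is smaller than $\mu\in\Lambda_j$ whenever $S_j<_\scrJ S_i$, one recovers \cite[Theorem~4.2]{BDIII}. The assertion on simple modules is \cite[Theorem~1.2]{LS} for the algebras considered here.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Application: Biset Functors}\label{sec bisets}

The order $\unlhd$ was introduced in \cite{BD} in order to pass from $A$ to a certain condensed algebra $\varepsilon A\varepsilon$, and so to reprove a theorem of Webb \cite{Webb}. This passage can be shortened as well. In this section $k$ has characteristic $0$.

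\begin{notation}\label{nota bisets}
(a)\, Let $G_1,\ldots,G_n$ be pairwise non-isomorphic finite groups of non-decreasing order such that each subquotient of one of them is isomorphic to one of them. They are the objects of a category $\catC$ whose morphisms $H\to G$ are the subgroups of $G\times H$, composed as relations. For $L\leq G\times H$ and $M\leq H\times K$, put
$$\alpha(L,M):=|H|^{-1}\cdot|\{h\in H\mid (1,h)\in L,\ (h,1)\in M\}|\,.$$
We take the following description of this example from \cite{BDII}; it is summarized in \cite[7.1--7.3]{BD}. The category $\catC$ is split, $\alpha$ is a $2$-cocycle, the identity morphisms of $G_1,\ldots,G_n$ can serve as $e_1,\ldots,e_n$, and $\Gamma_{e_i}$ consists of the graphs of the automorphisms of $G_i$. Multiplying these graphs by $|G_i|$ identifies $k\Aut(G_i)$ with $B_i$.

\smallskip
(b)\, For $g\in G_i$, let $[g]\in B_i$ be $|G_i|$ times the morphism $\{(gxg^{-1},x)\mid x\in G_i\}$. By the definition of the product, for $L\leq G_i\times G_j$, $g\in G_i$ and $h\in G_j$,
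\begin{equation}\label{eqn conj}
[g]\,L\,[h^{-1}]\ \text{ is the conjugate of the subgroup $L$ by $(g,h)$.}
\end{equation}
The element $\varepsilon_i:=|G_i|^{-1}\sum_{g\in G_i}[g]$ is the central idempotent of $B_i$ attached to the normal subgroup $\Inn(G_i)$ of $\Aut(G_i)$. Put $\varepsilon:=\varepsilon_1+\cdots+\varepsilon_n$. The category of $\varepsilon A\varepsilon$-modules is equivalent to that of biset functors on $G_1,\ldots,G_n$ over $k$ \cite[Example~5.15(c)]{BDII}.

Let $\Lambda'$ consist of those $\lambda\in\Lambda_i$ $(1\leq i\leq n)$ for which $\Inn(G_i)$ acts trivially on $T_\lambda$. Thus $\varepsilon f_\lambda=f_\lambda\varepsilon$ equals $f_\lambda$ for $\lambda\in\Lambda'$, and is zero otherwise.
\end{notation}

\begin{lemma}\label{lemma average}
If $\mu\in\Lambda_j\smallsetminus\Lambda'$ then $\varepsilon A_jf_\mu=0=f_\mu A_j\varepsilon$.
\end{lemma}

\begin{proof}
Let $L\leq G_i\times G_j$, and let $P$ be its projection to $G_j$. If $P\neq G_j$ then $L$ factors through the non-invertible endomorphism $\{(x,x)\mid x\in P\}$ of $G_j$, so $L\in J_{j-1}$ by Lemma~\ref{lemma corner}. If $P=G_j$ then, for each $h\in G_j$, there is some $g$ with $(g,h)\in L$, and (\ref{eqn conj}) gives $\varepsilon L[h]=\varepsilon[g]L=\varepsilon L$. Averaging over $h$ yields $\varepsilon L=\varepsilon L\varepsilon_j$, whence $\varepsilon Lf_\mu=0$. This proves the first equation. The second follows by interchanging left and right.
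\end{proof}

\begin{corollary}[\protect{cf.\ \cite{Webb}, \cite[Theorem~7.7]{BD}}]\label{cor bisets}
One has $\Lambda'=\{\lambda\in\Lambda\mid\varepsilon D_\lambda\neq0\}$, and this set is closed upwards with respect to $\unlhd$. The algebra $\varepsilon A\varepsilon$ is quasi-hereditary with respect to $(\Lambda',\unlhd)$, with standard modules $\varepsilon\Delta_\lambda$.
\end{corollary}

\begin{proof}
Let $\lambda\in\Lambda'$ and $\mu\in\Lambda_j\smallsetminus\Lambda'$. Then $\varepsilon D_\lambda\supseteq f_\lambda D_\lambda\neq0$ by (\ref{eqn detect}), whereas $\varepsilon\Delta_\mu=0$ by (\ref{eqn top}) and Lemma~\ref{lemma average}. That lemma also gives $f_\lambda A_jf_\mu=0=f_\mu A_jf_\lambda$, so $\lambda\not\sqsubseteq\mu$. This proves the first sentence.

The second is then a case of the following general fact \cite[Proposition~A3.11]{D}. If $\varepsilon$ is an idempotent of a quasi-hereditary algebra $A$ and $\{\lambda\mid\varepsilon D_\lambda\neq0\}$ is closed upwards, then $\varepsilon A\varepsilon$ is quasi-hereditary for the induced order on this set, with standard modules $\varepsilon\Delta_\lambda$.
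\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
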